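# Separation of Riesz energy points by inversion and projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardin, Reznikov, Saff and Volberg proved that minimal and greedy Riesz $s$-energy points on a smooth closed hypersurface of dimension $d$ are $cN^{-1/d}$-separated when $d-1\le s<d$. They deduced this from a density bound for the equilibrium measure, obtained with pseudo-differential operators. We derive both results from one lemma, whose one-page proof uses an inversion, an orthogonal projection and an integration. The proof works for $C^2$ manifolds of any codimension and for $d-2\le s<d$.

## 1. Introduction

Let $A\subset\mathbb R^p$ be an infinite compact set and let $s>0$. Write $B(a,r)$ for the open ball and
$$U^\mu(x)=\int|x-y|^{-s}\,d\mu(y).$$
A configuration $\{x_1,\dots,x_N\}\subset A$ is *optimal* if it minimizes $\sum_{i\ne j}|x_i-x_j|^{-s}$. A sequence $(a_j)$ in $A$ is *greedy* if each $a_j$, $j\ge2$, minimizes $\sum_{i<j}|x-a_i|^{-s}$ over $x\in A$.

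Let $W$ be the infimum of the energy $\int U^\mu d\mu$ over probability measures on $A$. If $W<\infty$, the unique minimizer is the *equilibrium measure* $\mu_A$.

### Previous results

Dahlberg [D] proved that optimal points on a closed $C^{1,\alpha}$ hypersurface in $\mathbb R^{d+1}$ are $cN^{-1/d}$-separated when $s=d-1$. By a volume count this order is best possible. On the sphere $\mathbb S^d$ it is known for $d-1\le s<d$ [KSS] and more generally for $d-2\le s<d$ [BDS]. The latter range was recently obtained for greedy points as well [BKMS].

For general sets, Hardin, Reznikov, Saff and Volberg [HRSV] proved:

* separation of optimal points on closed $C^\infty$ hypersurfaces for $d-1\le s<d$, and away from the boundary of compact sets in $\mathbb R^d$ for $d-2<s<d$ (the principal cases of their Theorem 2.3);
* separation of greedy points on such hypersurfaces (Theorem 2.4);
* the bound $\mu_A(B(x_0,r))\le Cr^d$ when $A$ is a $C^\infty$ manifold of dimension $d$ near $x_0$, $p\in\{d,d+1\}$ and $p-2\le s<d$ (Theorem 2.7).

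To my knowledge, theirs is the only proof in this generality. It first makes $U^{\mu_A}$ locally constant on $A$, using Frostman's theorem and a minimum principle from [RSV]. It then bounds the density of $\mu_A$ using a parametrix, $L^p$ Sobolev estimates for pseudo-differential operators, and Sobolev embedding. The case $s=d-1$ is quoted from Sjögren. Finally it transfers the bound to the points by a domination principle in $\mathbb R^{p+1}$.

Dąbrowski and Orponen [DO, §1.1] have queried the ellipticity step of that proof. They prove that the logarithmic equilibrium measure on $C^{1,\alpha}$ curves in $\mathbb R^p$ is absolutely continuous. They also ask whether $\mu_A$ is absolutely continuous on compact smooth $d$-dimensional surfaces for all $s\in(d-2,d)$ [DO, §1.4, item 2].

### Results

Fix an integer $1\le d\le p$. A *patch of size $\rho$ at $a$* is a set
$$\Gamma=\{a+u+g(u):\ u\in T,\ |u|\le\rho\},$$
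where $T$ is a $d$-dimensional linear subspace and $g$ is a continuous $T^\perp$-valued function with $|g(u)|\le|u|^2/\rho$. Let $A_\rho$ be the set of points at which $A$ contains a patch of size $\rho$.

Suppose $A$ coincides near $x_0\in A$ with a $d$-dimensional $C^2$ submanifold. Writing it as a graph over its tangent spaces and using Taylor's formula gives $A\cap B(x_0,\rho)\subset A_\rho$ for small $\rho$. In particular, a compact $C^2$ submanifold without boundary has $A=A_\rho$ for some $\rho$. If $d=p$, then $A_\rho$ contains every $a\in A$ with $\operatorname{dist}(a,\partial A)\ge\rho$.

**Theorem 1.** *Let $s>0$ and $d-2\le s<d$. There are $c,C>0$, depending only on $d$ and $s$, such that the following hold.*

*(a) If $\{x_1,\dots,x_N\}$ is optimal and $x_j\in A_\rho$, then $|x_j-x_k|\ge c\rho N^{-1/d}$ for all $k\neq j$.*

*(b) If $(a_j)$ is greedy and $a_j\in A_\rho$, then $|a_i-a_j|\ge c\rho j^{-1/d}$ for all $i<j$.*

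*(c) If $W<\infty$ and $A\cap B(x_0,\rho)\subset A_\rho$, then $\mu_A(B(x_0,r))\le C(r/\rho)^d$ for all $r>0$.*

Theorem 1 contains the three results of [HRSV] listed above. **The main novelty is its proof**, given in full in §§2–3. We reverse the order of [HRSV]: separation is proved directly, without the equilibrium measure, and (c) follows by counting points. The proof needs no Fourier analysis, elliptic regularity, Frostman theorem or domination principle.

The statement is also stronger. It allows any codimension, $C^2$ in place of $C^\infty$, and $d-2\le s<d-1$ on hypersurfaces. On a closed $C^2$ manifold, (c) shows that $\mu_A$ has bounded density with respect to surface measure. This answers the question of [DO] for such manifolds and $s>0$. We do not recover the $C^{1,\alpha}$ results of [D] and [DO].

Theorems 2.3 and 2.5 of [HRSV] are formulated so as to cover nonsmooth sets as well, with a bound on $\mu_A$ as a hypothesis. We prove that conditional form in §4, using two textbook facts of potential theory. The logarithmic kernel is treated in §5. Theorem 1 depends on neither section. The separate results of [HRSV] for $s>d$ are not discussed.

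Like the earlier proofs, ours starts from the fact that each point minimizes the potential of the others. Inversion is a standard tool on the sphere, which it maps to a plane (see [RSZ], [BDS]). Our observation is that an inverted patch stays within bounded distance of a plane, and that projecting onto this plane changes the kernel in the favourable direction.

## 2. The key lemma

For $0<s<d$, $R>0$ and $w\in\mathbb R^d$, we have
$$\int_{|z|\le R}|z-w|^{-s}\,dz\ \le\ \int_{|z|\le R}|z|^{-s}\,dz=:V_R=V_1R^{d-s}.\tag{1}$$
Indeed, moving the ball off centre exchanges a set on which $|z|^{-s}\ge R^{-s}$ for a set of equal volume on which $|z|^{-s}\le R^{-s}$.

**Lemma 2.** *Let $s>0$ and $d-2\le s<d$. Let $\mu$ be a compactly supported probability measure on $\mathbb R^p$. If $U^\mu\ge U^\mu(a)$ on a patch $\Gamma$ of size $\rho$ at $a$, then*
$$\mu\{y:|y-a|\le r\}\le C(d,s)\,(r/\rho)^d\qquad\text{for all }r>0.$$

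*Proof.* Translate and dilate so that $a=0$ and $\rho=1$. We may assume $r\le1/4$. Let $\pi$ be the orthogonal projection onto $T\cong\mathbb R^d$, and put $m=U^\mu(0)$.

Since $\pi$ does not increase distances,
$$m\le U^\mu(u+g(u))\le\int|u-\pi y|^{-s}\,d\mu(y).$$
Averaging over $|u|\le1$ and using (1) gives $m\le d/(d-s)$. In particular $\mu\{0\}=0$, and $d\nu=m^{-1}|y|^{-s}d\mu$ is a probability measure. Put $q=\nu\{|y|\le r\}$. Since $\mu\{|y|\le r\}\le mr^sq$, it suffices to prove
$$q\le Cr^{d-s}.$$

**Invert.** Let $x^*=x/|x|^2$, so that $|x^*-y^*|=|x-y|/(|x||y|)$. For $x\in\Gamma\setminus\{0\}$, the hypothesis gives
$$\int|x^*-y^*|^{-s}\,d\nu(y)=|x|^s\,\frac{U^\mu(x)}m\ \ge\ |x^*|^{-s}.\tag{2}$$
If $x=u+g(u)$, then $|u|^2\le|x|^2\le2|u|^2$, and
$$\pi x^*=\frac u{|x|^2},\qquad |x^*-\pi x^*|=\frac{|g(u)|}{|x|^2}\le1.$$
As $u$ moves along a radius from the unit sphere to $0$, the point $\pi x^*$ moves continuously along the same ray, from norm at most $1$ to infinity. So every $z\in T$ with $|z|\ge1$ equals $\pi x^*$ for some $x\in\Gamma\setminus\{0\}$, and then $|x^*|^2\le|z|^2+1$.

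**Project.** Put $R=1/(4r)\ge1$. Take $z\in T$ with $1\le|z|\le R$, and $x$ as above, so that $|x^*|\le 2R$.

* If $0<|y|\le r$, then $|x^*-y^*|\ge4R-2R\ge2|z|$.
* If $|y|>r$, we use $|x^*-y^*|\ge|z-\pi y^*|$.

By convexity, $|x^*|^{-s}\ge(|z|^2+1)^{-s/2}\ge|z|^{-s}-\frac s2|z|^{-s-2}$. Thus (2) yields
$$|z|^{-s}-\frac s2|z|^{-s-2}\ \le\ 2^{-s}q\,|z|^{-s}+\int_{|y|>r}|z-\pi y^*|^{-s}\,d\nu(y).\tag{3}$$

**Integrate.** If $s>d-2$, the constant
$$K=V_1+\frac s2\int_{|z|\ge1}|z|^{-s-2}\,dz$$
is finite. Integrate (3) over $1\le|z|\le R$. On the right, enlarge the domain to $|z|\le R$ and apply (1). This gives
$$V_R-K\le2^{-s}qV_R+(1-q)V_R.$$
Hence $(1-2^{-s})q\le K/V_R=(K/V_1)(4r)^{d-s}$, as required.

If $s=d-2$, average (3) over the sphere $|z|=R$ instead. By Newton's theorem, the mean of $|z-w|^{-s}$ on this sphere is $\max(R,|w|)^{-s}\le R^{-s}$. Hence $(1-2^{-s})q\le\frac s2R^{-2}=8s\,r^{d-s}$. ∎

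## 3. Proof of Theorem 1

**(a)** Let $\mu=\frac1{N-1}\sum_{k\ne j}\delta_{x_k}$. The point $x_j$ minimizes $U^\mu$ on $A$, since otherwise moving it would lower the energy. Lemma 2 gives
$$\#\{k\ne j:\ |x_k-x_j|\le r\}\le CN(r/\rho)^d.\tag{4}$$
For $r=|x_k-x_j|$ the left side is at least $1$, which proves (a).

**(b)** Argue in the same way with $\mu=\frac1{j-1}\sum_{i<j}\delta_{a_i}$ and the point $a_j$.

**(c)** We may assume $r\le\rho$. Let $\sigma_N$ be the normalized counting measure of an optimal $N$-point configuration. If $B(x_0,r)$ contains one of its points $x_j$, then $x_j\in A_\rho$ and the whole ball lies within distance $2r$ of $x_j$. So in every case (4) gives
$$\sigma_N(B(x_0,r))\le\frac1N+C(2r/\rho)^d.$$
Since $\sigma_N\to\mu_A$ weak\* and the ball is open, (c) follows.

For completeness, we recall the classical proof of this convergence (see [BHS, Theorem 4.2.2]). The minimal discrete energy is at most $N(N-1)W$, the expected energy of $N$ independent points with law $\mu_A$. Hence, for every $M>0$,
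$$\iint\min(M,|x-y|^{-s})\,d\sigma_N\,d\sigma_N\le\Big(1-\frac1N\Big)W+\frac MN.$$
Let $N\to\infty$ and then $M\to\infty$. Every weak\* limit point of $(\sigma_N)$ has energy at most $W$, so it equals $\mu_A$. ∎

## 4. The conditional form for nonsmooth sets

As in [HRSV], call $A$ *$\ell$-regular at $a$* if some set $A\cap B(a,r_1)$ carries a measure $\lambda$ with $\lambda(B(x,t))\asymp t^\ell$, uniformly for $x$ in that set and $t$ less than its diameter.

**Theorem 3.** *Let $0\le p-2<s<\beta\le\ell\le p$ and $W<\infty$. Suppose that $A$ is $\ell$-regular at $a\in A$ and that $\mu_A(B(a,t))\le bt^\beta$ for all $t>0$. Let $\mu$ be a probability measure on $A$ whose potential attains its minimum over $A$ at $a$. Then*
$$\mu\{y:|y-a|\le r\}\le C(p,s,\beta)\,b\,r^\beta\qquad\text{for all }r>0.$$

For $\mu=\frac1N\sum_j\delta_{x_j}$ this gives
$$|a-x_j|\ge(CbN)^{-1/\beta}\ge(Cb+1)^{-1/s}N^{-1/\beta},$$
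which is [HRSV, Theorem 2.5]. Applied as in §3(a), it gives [HRSV, Theorem 2.3] in full. This includes their example of boundary points of a ball, where $\beta=(p+s)/2$.

We use two classical facts, valid for $0\le p-2<s<p$.

* **Frostman's theorem** [L, Chapter II, §1]. We have $U^{\mu_A}\le W$ on $\mathbb R^p$. Also $\int U^{\mu_A}d\sigma\ge W$ for every probability measure $\sigma$ on $A$ of finite energy.
* **Domination principle** [L, Theorem 1.29]. If $\sigma,\tau$ are finite positive measures, $\sigma$ has finite energy, and $U^\sigma\le U^\tau$ holds $\sigma$-a.e., then $U^\sigma\le U^\tau$ on $\mathbb R^p$.

The comparison of $U^\mu$ with $U^{\mu_A}$ follows [KSS] and [HRSV]. Inversion replaces the passage to $\mathbb R^{p+1}$ in [HRSV].

*Proof.* Take $a=0$ and put $m=U^\mu(0)$. Then $m\le\int U^\mu d\mu_A=\int U^{\mu_A}d\mu\le W$.

We first check that $U^{\mu_A}(0)=W$, a case of the minimum principle of [RSV]. For small $t$, let $\lambda_t$ be the normalized restriction of $\lambda$ to $B(0,t)$. Since $\ell>s$, summing over dyadic shells gives $U^{\lambda_t}\le C't^{-s}$ everywhere. So $\lambda_t$ has finite energy. Treating $|y|\le2t$ and $|y|>2t$ separately, we also get $U^{\lambda_t}(y)\le C''|y|^{-s}$, uniformly in $t$. By dominated convergence,
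$$W\le\int U^{\lambda_t}d\mu_A\longrightarrow U^{\mu_A}(0)\le W\qquad(t\to0).$$

Therefore $f=U^\mu-\frac mWU^{\mu_A}$ vanishes at $0$. It is nonnegative on $A$, and hence on $\mathbb R^p$ by domination.

For $w\in\mathbb R^p$ put
$$\Phi(w)=\int_{|z|\le1}\big(|z|^{-s}-|z-w|^{-s}\big)\,dz.$$
By (1) in dimension $p$, we have $0\le\Phi\le V_1$. If $|w|\ge3$, then $|z-w|\ge2|z|$ in the integral, so $\Phi(w)\ge(1-2^{-s})V_1$. For small $w$, the two sets exchanged in the proof of (1) have volume $O(|w|)$, and $|z|^{-s}=1+O(|w|)$ on both. Hence $\Phi(w)\le C\min(1,|w|^2)$.

The inversion identity $|z|\,|z^*-y|=|y|\,|z-y^*|$ and Fubini's theorem give
$$0\le\int_{|z|\le R}\frac{f(z^*)-f(0)}{|z|^s}\,dz=R^{p-s}\int\frac{\Phi(y^*/R)}{|y|^s}\,d\Big(\frac mW\mu_A-\mu\Big)(y).$$
All terms are finite, by (1) and because both potentials are finite at $0$. Take $R=1/(3r)$, use $m\le W$ and the bounds on $\Phi$, and split into shells $|y|\asymp2^kr$:
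$$\frac{\mu\{|y|\le r\}}{r^s}\le C\int\min\Big(1,\frac{r^2}{|y|^2}\Big)\frac{d\mu_A(y)}{|y|^s}\le Cb\,r^{\beta-s}\sum_{k\in\mathbb Z}2^{k(\beta-s)}\min(1,4^{-k}).$$
The series converges because $0<\beta-s<2$. ∎

## 5. The logarithmic kernel

It is remarked in [HRSV] that the results persist for the logarithmic kernel on one-dimensional sets. In this section $U^\mu(x)=-\int\log|x-y|\,d\mu(y)$, which corresponds to $s=0$.

**Proposition 4.** *For the logarithmic kernel, Lemma 2 and Theorem 1 hold for $d\in\{1,2\}$ and any $p\ge d$. Theorem 3 holds for $A\subset\mathbb R^2$ and $0<\beta\le\ell\le2$.*

*Proof.* The inequality in (1) holds for any locally integrable decreasing radial kernel. So in Lemma 2 we again have $U^\mu(0)<\infty$. Take $\nu=\mu$. Then (2) becomes $\int\log|x^*-y^*|\,d\mu(y)\le\log|x^*|$, and (3) becomes
$$q\log2\le\frac1{2|z|^2}+\int_{|y|>r}\log\frac{|z|}{|z-\pi y^*|}\,d\mu(y),\qquad 1\le|z|\le R.\tag{5}$$

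If $d=2$, the logarithm has nonpositive mean on the circle $|z|=R$. Hence $q\log2\le8r^2$.

If $d=1$, then (1) gives
$$\int_{1\le|z|\le R}\log\frac{|z|}{|z-w|}\,dz\le\int_{-1}^1\log\frac{|z-w|}{|z|}\,dz\le2+2\log(1+|w|).$$
Integrating (5), we get $2(R-1)q\log2\le3+2\Lambda$, where $\Lambda=\int\log(1+1/|y|)\,d\mu(y)$. For $x=u+g(u)$ we have $U^\mu(0)\le U^\mu(x)$ and $|x|\le2$, so
$$\Lambda\le\int\log\frac{1+|y|}{|x-y|}\,d\mu(y)\le\int\log\Big(1+\frac3{|u-\pi y|}\Big)\,d\mu(y).$$
Averaging over $|u|\le1$ gives $\Lambda\le\int_0^1\log(1+3/u)\,du<3$. Thus $q\le Cr$ for $r\le1/8$, and larger $r$ are trivial. This proves Lemma 2, and §3 applies unchanged.

For Theorem 3, use the planar logarithmic versions of the two classical facts [ST, Chapter I and Theorem II.3.2]. Frostman's theorem reads as before. Domination now says that, for compactly supported probability measures with $\sigma$ of finite energy, an inequality $U^\sigma\le U^\tau+\text{const}$ that holds $\sigma$-a.e. holds everywhere.

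As in §4, $U^{\mu_A}(0)=W$, the majorant now being $U^{\lambda_t}(y)\le\log(1/|y|)+C$. Thus $U^\mu-U^\mu(0)\ge U^{\mu_A}-U^{\mu_A}(0)$ on $A$, and hence on $\mathbb R^2$. Averaging over the circle $|x|=2r$ gives
$$(\log2)\,\mu\{|y|\le r\}\le\int\log^+\frac{2r}{|y|}\,d\mu\le\int\log^+\frac{2r}{|y|}\,d\mu_A=\int_0^{2r}\mu_A(B(0,t))\,\frac{dt}t\le\frac{b(2r)^\beta}\beta.\qquad∎$$

For $A=[-1,1]$, $a=\pm1$ and $\beta=1/2$, this gives the endpoint separation $cN^{-2}$ noted in [HRSV].
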